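\documentclass[letterpaper,11pt]{article}

\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\fc}{\mathcal C}
\newcommand{\fb}{\mathcal B}

\title{Reed's $\omega$, $\Delta$, $\chi$ conjecture for co-gem-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Reed conjectured that $\chi\leq \lceil\frac 12(\Delta+1+\omega)\rceil$ for every graph.  We prove this for co-gem-free graphs, that is, graphs in which every induced four-vertex path is dominating.  This class contains all graphs of stability number two, and the conjecture was previously known for it only under further restrictions, such as a second excluded subgraph.  The proof is a local search on colourings and needs no structure theorem for the class.  It gives a polytime algorithm for finding a colouring within the bound, although the bound itself is NP-hard to compute for these graphs.
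\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple.  We write $\chi(G)$, $\omega(G)$ and $\Delta(G)$ for the chromatic number, clique number and maximum degree of a graph $G$.  Greedy colouring shows that $\chi(G)\leq \Delta(G)+1$, and of course $\chi(G)\geq\omega(G)$.  In 1998 Reed proposed that the average of these two bounds, rounded up, is still an upper bound.  Let
$$\gamma(G) := \left\lceil \tfrac 12(\Delta(G)+1+\omega(G))\right\rceil.$$

\begin{conjecture}[Reed \cite{reed98}]\label{con:reed}
Every graph $G$ satisfies $\chi(G)\leq\gamma(G)$.
\end{conjecture}

The conjecture is open.  Its fractional relaxation is true \cite{molloyrbook}, and Murff and Arsiwalla \cite{murffa26} recently showed that every graph satisfies $\chi\leq\lceil\frac 34(\Delta+1)+\frac 14\omega\rceil$.  The exact bound is known for several hereditary classes.  Rabern \cite{rabern08} proved it for graphs of stability number at most two; Aravind, Karthick, and Subramanian \cite{aravindks11} for graphs with no odd hole; and King and Reed \cite{kingr15} for claw-free graphs.  Stability number two is already enough for equality: substituting a clique of size $\ell$ for each vertex of $C_5$ gives a graph with $\chi=\gamma=\lceil 5\ell/2\rceil$.

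A graph has stability number at most two when the non-neighbours of each vertex form a clique.  We consider the much larger class in which the non-neighbours of each vertex induce a cograph.  These are the {\em co-gem-free} graphs.  They can contain claws, odd holes, and arbitrarily large stable sets, so none of the three results above covers them.  Conjecture \ref{con:reed} has been verified for co-gem-free graphs that are also gem-free, by Karthick and Maffray \cite{karthickm18}, and for those that are also kite-free, by Dhurandhar \cite{dhurandhar19}.  We show that no second restriction is needed:

\begin{theorem}\label{thm:main}
For any co-gem-free graph $G$,
$$\chi(G)\leq \left\lceil \tfrac 12(\Delta(G)+1+\omega(G))\right\rceil.$$
\end{theorem}

The proof also finds a $\gamma(G)$-colouring in polynomial time.  It does so without computing $\omega(G)$, which is NP-hard even when the stability number is two \cite{poljak74}.

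We work with a colouring that has a class of size one and whose class sizes are as uneven as possible.  If there is only one such class, the theorem follows from a property of cographs due to Christen and Selkow \cite{christens79}.  Most of the work is needed when there are several.  There we use the exchange arguments of Rabern \cite{rabern07}, and we use the Gallai--Edmonds theorem, as is usual for stability number two.  The new step is to bound the degree sum of two vertices from below using two cliques of different kinds.  One lies among their common non-neighbours, and the other consists of vertices that can be moved into classes of size one.

A graph is {\em $F$-free} if it has no induced subgraph isomorphic to $F$.  A {\em cograph} is a $P_4$-free graph, where $P_4$ is the path on four vertices, and the {\em co-gem} is the disjoint union of $P_4$ and a single vertex.  A {\em non-neighbour} of $v$ is a vertex other than $v$ that is not adjacent to $v$.  Two disjoint sets of vertices are {\em complete} to each other if all edges between them are present.  Adjacency, cliques and the degree $d(v)$ refer to $G$ unless we name another graph, and we abbreviate $\omega(G)$ and $\Delta(G)$ to $\omega$ and $\Delta$.

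\section{Proving the bound when there is one singleton}\label{sec:one}

We regard a {\em colouring} of $G$ as a partition $\fc$ of $V(G)$ into nonempty stable sets, called {\em classes}.  A vertex that forms a class by itself is a {\em singleton}.  A class of size two is a {\em pair}, and a class of size at least three is {\em large}.  The {\em weight} of $\fc$ is $\sum_{J\in\fc}|J|^2$.

An {\em improvement} of $\fc$ is a colouring that either has fewer classes than $\fc$, or has the same number of classes, a singleton, and greater weight.  We call $\fc$ {\em extremal} if it has a singleton and no improvement.  Theorem \ref{thm:main} will follow easily from the next statement.

\begin{theorem}\label{thm:extremal}
An extremal colouring of a co-gem-free graph $G$ has at most $\gamma(G)$ classes.
\end{theorem}

Until Section \ref{sec:together}, $G$ is co-gem-free and $\fc$ is an extremal colouring of $G$ with $m$ classes and $s$ singletons.  Every colouring with the same class sizes as $\fc$ is also extremal, so we may apply our lemmas to any such colouring.

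A singleton $u$ has a neighbour in every other class, since otherwise we could add it to that class.  In particular the singletons form a clique.  Adapting a term of Rabern \cite{rabern07}, we say that a class $J$ is {\em lonely for $u$} if $|J|\geq 2$ and $u$ has exactly one neighbour in $J$.  Let $S(u)$ be the set of neighbours of $u$ that lie in classes lonely for $u$.  If $x\in S(u)$ lies in the class $J$, we can {\em exchange} $u$ and $x$, replacing the classes $\{u\}$ and $J$ by $\{x\}$ and $(J\setminus\{x\})\cup\{u\}$.  This preserves the class sizes.

\begin{lemma}\label{lem:count}
If some singleton $u$ satisfies $s-1+|S(u)|\leq\omega$, then $m\leq\gamma(G)$.
\end{lemma}

\begin{proof}
Of the $m-1$ classes other than $\{u\}$, exactly $s-1+|S(u)|$ contain one neighbour of $u$, and the rest contain at least two.  Thus $\Delta\geq d(u)\geq 2(m-1)-\omega$, and so $m\leq\lfloor\frac 12(\Delta+2+\omega)\rfloor=\gamma(G)$.
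\end{proof}

To bound $|S(u)|$ we look for a clique among the non-neighbours of $u$.  The weight supplies the edges we need.

\begin{lemma}\label{lem:transfer}
Let $u$ be a singleton, and let $J$ be a class lonely for $u$, with $x$ the neighbour of $u$ in $J$.  Let $J'$ be another class with $2\leq|J'|\leq|J|$.  Then every non-neighbour of $u$ in $J'$ has a neighbour in $J\setminus\{x\}$.
\end{lemma}

\begin{proof}
Suppose $y\in J'$ has no neighbour in $(J\setminus\{x\})\cup\{u\}$.  Replace $\{u\}$, $J$ and $J'$ by
$$\{x\},\qquad (J\setminus\{x\})\cup\{u,y\},\qquad J'\setminus\{y\}.$$
The number of classes is unchanged, $x$ is a singleton, and the weight rises by $2(|J|-|J'|)+2>0$.  This is an improvement, a contradiction.
\end{proof}

\begin{lemma}\label{lem:pairs}
The non-neighbours of a singleton $u$ that lie in classes of size at most two form a clique.
\end{lemma}

\begin{proof}
Since $u$ has a neighbour in every other class, these vertices lie in distinct pairs, each lonely for $u$.  Apply Lemma \ref{lem:transfer} to any two of these pairs.
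\end{proof}

The next lemma is a form of the theorem of Christen and Selkow \cite{christens79} that greedy colourings of cographs are optimal.  We give its short proof.

\begin{lemma}\label{lem:cograph}
Let $B_1,\ldots,B_p$ be disjoint nonempty stable sets in a cograph.  Suppose that whenever $i<j$, every vertex of $B_j$ has a neighbour in $B_i$.  Then there is a clique containing a vertex from each of $B_1,\ldots,B_p$.
\end{lemma}

\begin{proof}
By induction on $p$, take a clique $K$ consisting of one vertex from each of $B_2,\ldots,B_p$.  Choose $b\in B_1$ with as many neighbours in $K$ as possible, and suppose some $y\in K$ is not adjacent to $b$.  Let $b'$ be a neighbour of $y$ in $B_1$.  By the choice of $b$, some $y'\in K$ is adjacent to $b$ and not to $b'$.  Then $b,y',y,b'$ is an induced path, a contradiction.  So $K\cup\{b\}$ is a clique.
\end{proof}

\begin{lemma}\label{lem:one}
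If $s=1$, then $m\leq\gamma(G)$.
\end{lemma}

\begin{proof}
Let $u$ be the singleton, and list the classes lonely for $u$ as $J_1,\ldots,J_p$ in nonincreasing order of size.  The sets $B_i=J_i\setminus S(u)$ are nonempty and consist of non-neighbours of $u$, so their union induces a cograph.  By Lemma \ref{lem:transfer} they satisfy the hypothesis of Lemma \ref{lem:cograph}.  Hence $|S(u)|=p\leq\omega$, and Lemma \ref{lem:count} applies.
\end{proof}

\section{Extending the bound to several singletons}\label{sec:many}

When $s\geq 2$ the clique found in Lemma \ref{lem:one} is too small by $s-1$, and it need not be complete to the other singletons.  We will instead choose two singletons $u_1$ and $u_2$ and bound $d(u_1)+d(u_2)$.  Until Section \ref{sec:together} we assume, for a contradiction, that
$$s\geq 2\qquad\textrm{and}\qquad m>\gamma(G).$$

\subsection{Exchanging at two singletons}

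Both lemmas in this subsection come from Rabern \cite{rabern07}.  The first is his Lonely Path Lemma for paths with at most one edge.  The second is a step in his proof that Conjecture \ref{con:reed} holds when some optimal colouring has more than $\omega/2$ singletons.

\begin{lemma}\label{lem:lonely}
Let $u$ and $w$ be distinct singletons, let $a\in\{u\}\cup S(u)$, and let $b\in\{w\}\cup S(w)$.  Then $a$ and $b$ are equal or adjacent.
\end{lemma}

\begin{proof}
If $a=u$ or $b=w$, at most one exchange makes both $a$ and $b$ singletons, so they are adjacent.  Now let $a\in S(u)$ and $b\in S(w)$ be distinct.  We have just seen that $a$ is adjacent to $w$.  As $b$ is the only neighbour of $w$ in its class, $a$ and $b$ lie in different classes.  We can therefore exchange $u$ with $a$ and $w$ with $b$, after which $a$ and $b$ are both singletons.
\end{proof}

\begin{lemma}\label{lem:exclusive}
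For every singleton $w$ there is a class that is lonely for $w$ and for no other singleton.
\end{lemma}

\begin{proof}
Suppose not.  For each $x\in S(w)$, the class of $x$ is then lonely for some singleton $u\neq w$.  By Lemma \ref{lem:lonely} $x$ is adjacent to $u$, so $x\in S(u)$.  It follows from Lemma \ref{lem:lonely} that $S(w)$ and the singletons together form a clique.  Thus $s+|S(w)|\leq\omega$, and Lemma \ref{lem:count} contradicts $m>\gamma(G)$.
\end{proof}

\subsection{The structure of the small classes}

Let $H$ be the complement of the subgraph of $G$ induced on the union of the classes of size at most two.  The pairs of $\fc$ form a matching of $H$, which misses exactly the singletons.  This matching is maximum, since a larger one would give a colouring with fewer classes.  Conversely, any maximum matching of $H$, together with the large classes of $\fc$, gives a colouring with the same class sizes as $\fc$.

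Let $D$ be the set of vertices of $H$ that are missed by some maximum matching, and let $A$ be the set of vertices in $V(H)\setminus D$ with an $H$-neighbour in $D$.  By a {\em component} we mean the vertex set of a component of $H[D]$.  A component is {\em trivial} if it has one vertex.  We use the following part of the Gallai--Edmonds theorem (see \cite{lovaszp86}, Theorem 3.2.1).

\begin{theorem}[Gallai, Edmonds]\label{thm:ge}
For each component $D'$ and each $v\in D'$, the graph $H[D'\setminus\{v\}]$ has a perfect matching.  Every maximum matching of $H$ matches all but one vertex of each component within that component, and matches the vertices of $A$ to vertices in distinct components.
\end{theorem}

So the singletons lie in distinct components.  If a component $D'$ contains a singleton, then every class meeting $D'$ is contained in $D'$, and by {\em rematching} inside $D'$ we can make any chosen vertex of $D'$ its singleton.  For $a\in A$ we write $a^*$ for the vertex paired with $a$.  The vertices $a^*$ lie in distinct components, none of which contains a singleton.

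\begin{lemma}\label{lem:components}
The following hold.
\begin{itemize}
\item[(a)] Distinct components are complete to each other in $G$.
\item[(b)] For $v\in D$, the set $N_H(v)$ is a clique of $G$.  Every nontrivial component contains two vertices that are adjacent in $G$.
\item[(c)] If a component $D'$ contains a singleton $u$, and $w$ is another singleton, then $D'$ is disjoint from and complete to $\{w\}\cup S(w)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) holds because $H$ has no edge between distinct components.

For (b), take a maximum matching missing $v$ and apply Lemma \ref{lem:pairs} to the resulting colouring.  If $v$ lies in a nontrivial component $D'$, then it has at least two $H$-neighbours in $D'$, for if $y$ were the only one then $H[D'\setminus\{y\}]$ would have no perfect matching.  These two vertices are adjacent in $G$.

For (c), $w$ is complete to $D'$ by (a).  A class lonely for $w$ contains a non-neighbour of $w$, so it is not contained in $D'$, and is therefore disjoint from $D'$.  Given $v\in D'$, rematch inside $D'$ to make $v$ a singleton.  The classes that were lonely for $w$ are untouched, so $v$ is complete to $S(w)$ by Lemma \ref{lem:lonely}.
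\end{proof}

\subsection{Choosing two singletons}

We now fix the maximum matching that provides the pairs of $\fc$.  If some component is trivial, we take a matching that misses its vertex, and call this vertex $u_1$.  Otherwise we take any maximum matching and any singleton $u_1$.  Let $u_2$ be another singleton, and for $i\in\{1,2\}$ let $D_i$ be the component containing $u_i$.  By rematching inside $D_1$ and $D_2$ we may assume that $u_i$ has minimum degree in $H[D_i]$.

For $i\in\{1,2\}$, put
$$Y_i=N_H(u_i)\cap D_i\qquad\textrm{and}\qquad A_i=N_H(u_i)\cap A.$$
These two sets partition $N_H(u_i)$.  For $a\in A_i$ the pair $\{a,a^*\}$ is lonely for $u_i$, and $a^*\in S(u_i)$.  Let $\fb_i$ be the set of large classes in which $u_i$ has exactly one neighbour and $u_{3-i}$ has at most two.  We define
\begin{eqnarray*}
\sigma &=& |\fb_1\cup\fb_2|+|A_1\cap A_2|,\\
\rho &=& |\fb_1\cap\fb_2|+|A_1\cup A_2|+|Y_1|+|Y_2|+2(s-2).
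\end{eqnarray*}

\begin{lemma}\label{lem:degree}
$d(u_1)+d(u_2)\geq 4m-6-\sigma-\rho$.
\end{lemma}

\begin{proof}
Let $\ell$ be the number of large classes.  There are $m-1-\ell$ classes of size at most two other than $\{u_i\}$, and the number of neighbours of $u_i$ in them is
$$2(m-1-\ell)-(s-1)-|Y_i|-|A_i|.$$
Each of $u_1$ and $u_2$ has a neighbour in every large class.  So the number of edges from $\{u_1,u_2\}$ to a large class $J$ is two if $J\in\fb_1\cap\fb_2$, three if $J$ is in exactly one of $\fb_1$ and $\fb_2$, and at least four otherwise.  The large classes therefore contribute at least $4\ell-|\fb_1|-|\fb_2|$.  Adding these counts,
$$d(u_1)+d(u_2)\ \geq\ 4(m-1)-2(s-1)-\sum_{i=1}^2\left(|Y_i|+|A_i|+|\fb_i|\right).$$
The last sum equals $\sigma+\rho-2(s-2)$, and the lemma follows.
\end{proof}

It remains to show that $\sigma+\rho<2\omega$.  We bound each of $\sigma$ and $\rho$ by the size of a clique.

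\subsection{The first clique: Common non-neighbours}

\begin{lemma}\label{lem:first}
$\sigma\leq\omega$.
\end{lemma}

\begin{proof}
Let $O$ be the set of common non-neighbours of $u_1$ and $u_2$; it induces a cograph.  Consider the classes in $\fb_1\cup\fb_2$ and the pairs $\{a,a^*\}$ with $a\in A_1\cap A_2$.  List them as $J_1,\ldots,J_\sigma$ in nonincreasing order of size, and put $B_j=J_j\cap O$.

Each $B_j$ is nonempty.  For a pair $\{a,a^*\}$ we have $a\in O$.  For a class in $\fb_i$, the neighbour of $u_i$ is adjacent to $u_{3-i}$ by Lemma \ref{lem:lonely}, so at most two of its vertices lie outside $O$.

Let $j<k$, and suppose some $z\in B_k$ has no neighbour in $B_j$.  The class $J_j$ is lonely for $u_i$ for some $i\in\{1,2\}$.  By Lemma \ref{lem:transfer}, $z$ has a neighbour $y\in J_j$ that is not adjacent to $u_i$.  Since $y\notin B_j$, it is adjacent to $u_{3-i}$.  Thus
$$z,\ y,\ u_{3-i},\ u_i$$
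is an induced path.  Take any $b\in B_j$.  It is not adjacent to $z$ by assumption, nor to $y$, which is in the same class, nor to $u_1$ or $u_2$.  So $G$ contains an induced co-gem, a contradiction.

Therefore $B_1,\ldots,B_\sigma$ satisfy the hypothesis of Lemma \ref{lem:cograph}, and $O$ contains a clique of size $\sigma$.
\end{proof}

\subsection{The second clique: Exchangeable vertices}

\begin{lemma}\label{lem:second}
$\rho\leq\omega$.  Furthermore, if $\rho=\omega$ then $Y_1\neq\emptyset$, $A_1=A_2=\emptyset$, and $\fb_1=\fb_2$.
\end{lemma}

\begin{proof}
For each singleton $w\notin\{u_1,u_2\}$, choose a class as in Lemma \ref{lem:exclusive} and let $x_w$ be the neighbour of $w$ in it.  Define the following sets.
\begin{itemize}
\item $Q_0$ consists of the neighbours of $u_1$ in the classes of $\fb_1\cap\fb_2$.  By Lemma \ref{lem:lonely}, $Q_0\subseteq S(u_1)\cap S(u_2)$.
\item $Q_A=\{a^*\mid a\in A_1\cup A_2\}$, which is a subset of $S(u_1)\cup S(u_2)$.
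\item $Q_W$ consists of $w$ and $x_w$ for every singleton $w\notin\{u_1,u_2\}$.
\item For $i\in\{1,2\}$, $K_i=\{u_i\}$ if $D_i$ is trivial, and $K_i=Y_i$ otherwise.
\end{itemize}
Let $Q=Q_0\cup Q_A\cup Q_W\cup K_1\cup K_2$.

These five sets are pairwise disjoint.  Indeed $Q_0$ lies in large classes, while $Q_A$, $K_1$ and $K_2$ lie in different components.  The set $Q_W$ avoids $Q_0\cup Q_A$ by the choice of the vertices $x_w$, and it avoids $D_1\cup D_2$ by Lemma \ref{lem:components}(c).  The choice of the $x_w$ also gives $|Q_W|=2(s-2)$.  Since $|K_i|\geq|Y_i|$, we have $|Q|\geq\rho$.

We claim that $Q$ is a clique.  By Lemma \ref{lem:lonely}, $Q_0\cup Q_W$ is a clique and is complete to $Q_A$.  By Lemma \ref{lem:components}(c) it is also complete to $D_1\cup D_2$.  Finally $Q_A\cup K_1\cup K_2$ is a clique by Lemma \ref{lem:components}(a) and (b).  This proves that $\rho\leq\omega$.

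For the second statement we find a clique larger than $\rho$ in each of three cases.

\begin{itemize}
\item[Case 1.] Some component is trivial.

Then $D_1$ is trivial by our choice of $u_1$.  So $|K_1|=1$ and $Y_1=\emptyset$, and $|Q|>\rho$.

\item[Case 2.] No component is trivial, and $A_i\neq\emptyset$ for some $i$.

Take $a\in A_i$, and let $D'$ be the component containing $a^*$.  Exchange $u_i$ and $a^*$.  This gives another maximum matching of $H$, for which $D'$ contains a singleton.  The only classes changed are $\{u_i\}$ and $\{a,a^*\}$.  Hence we still have $Q_0\subseteq S(u_{3-i})$, and $x_w\in S(w)$ for each singleton $w$ in $Q_W$.  By Lemma \ref{lem:components}(c), $D'$ is disjoint from and complete to $Q_0\cup Q_W$.  By Lemma \ref{lem:components}(a) it is complete to $(Q_A\setminus\{a^*\})\cup K_1\cup K_2$.  We can therefore replace $a^*$ in $Q$ by two adjacent vertices of $D'$, which exist by Lemma \ref{lem:components}(b).

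\item[Case 3.] No component is trivial, $A_1=A_2=\emptyset$, and $\fb_1\neq\fb_2$.

By symmetry we may take a class in $\fb_1\setminus\fb_2$; let $x$ be the neighbour of $u_1$ in it.  Then $x\in S(u_1)$ and $x\notin Q$.  By Lemma \ref{lem:lonely} $x$ is complete to $Q_0\cup Q_W$, and by Lemma \ref{lem:components}(c) it is complete to $K_2$.  Since $D_1$ is also complete to $Q_0\cup Q_W\cup K_2$, it is enough to find a clique of size greater than $|Y_1|$ in $D_1\cup\{x\}$, to be used in place of $K_1$.

If $x$ is complete to $Y_1$, we take $Y_1\cup\{x\}$.  Otherwise let $y\in Y_1$ be a non-neighbour of $x$, and put $Y'=N_H(y)\cap D_1$.  This is a clique by Lemma \ref{lem:components}(b), and $|Y'|\geq|Y_1|$ because $u_1$ has minimum degree in $H[D_1]$.  We show that $x$ is complete to $Y'$.  Certainly $x$ is adjacent to $u_1$.  Let $y'\in Y'\setminus\{u_1\}$, and exchange $u_1$ and $x$.  Now $x$ is a singleton, and $y$ and $y'$ are nonadjacent vertices that still lie in pairs.  By Lemma \ref{lem:pairs} they are not both non-neighbours of $x$, so $x$ is adjacent to $y'$.  Thus $Y'\cup\{x\}$ is the required clique.
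\end{itemize}

If no case applies, then $A_1=A_2=\emptyset$ and $\fb_1=\fb_2$, and $Y_1\neq\emptyset$ because $D_1$ is nontrivial.
\end{proof}

\subsection{Putting the pieces together}\label{sec:together}

\begin{proof}[Proof of Theorem \ref{thm:extremal}]
Suppose $m>\gamma(G)$.  By Lemma \ref{lem:one} we have $s\geq 2$, so the results of this section apply.  We claim that $\sigma+\rho\leq 2\omega-1$.  If $\rho<\omega$ this follows from Lemma \ref{lem:first}.  Otherwise Lemma \ref{lem:second} tells us that $\rho=\omega$ and
$$\sigma=|\fb_1\cap\fb_2|\leq\rho-|Y_1|<\omega,$$
and again the claim holds.  Lemma \ref{lem:degree} now gives
$$2\Delta\ \geq\ d(u_1)+d(u_2)\ \geq\ 4m-2\omega-5.$$
As $\Delta$ is an integer, $\Delta\geq 2m-\omega-2$.  Hence $m\leq\lfloor\frac 12(\Delta+2+\omega)\rfloor=\gamma(G)$, a contradiction.
\end{proof}

We finish by proving Theorem \ref{thm:main} together with its algorithmic form.

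\begin{theorem}
Every co-gem-free graph $G$ has a colouring with at most $\gamma(G)$ classes, and we can find one in polynomial time.
\end{theorem}

\begin{proof}
Let $G$ have $n$ vertices.  We add them one at a time, maintaining a colouring of the current induced subgraph $G'$ with at most $\gamma(G)$ classes.  Each new vertex enters as a singleton.  We then apply improvements until either the number of classes drops or the colouring is extremal.  In the first case we have no more classes than before the vertex was added.  In the second, Theorem \ref{thm:extremal} shows that we have at most $\gamma(G')\leq\gamma(G)$ classes.  The weight never exceeds $n^2$, so we make at most $n^2$ improvements for each vertex.  This proves that $\chi(G)\leq\gamma(G)$.

For the running time, note that the proof of Theorem \ref{thm:extremal} uses only three kinds of improvement: adding a singleton to another class, the move in Lemma \ref{lem:transfer}, and replacing the pairs by a larger matching of $H$.  It applies them only to colourings obtained from $\fc$ by a bounded number of steps.  Each step is an exchange, or a change of matching (in $H$ or inside one component) that makes a specified vertex a singleton.  Any such matching will do, and we can compute one in polynomial time \cite{edmonds65}.  Thus there are polynomially many colourings to inspect, and we can test all three kinds of improvement on each.  If we find none, the proof of Theorem \ref{thm:extremal} shows that $\fc$ has at most $\gamma(G')$ classes, and we move on to the next vertex.
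\end{proof}

\noindent{\bf Remark: }King \cite{kingthesis} conjectured that in Conjecture \ref{con:reed} the degree and the clique size can be taken at the same vertex.  Our argument does not prove this stronger statement for co-gem-free graphs, since the cliques in Lemmas \ref{lem:one} and \ref{lem:first} avoid the vertices whose degrees we bound.

\begin{thebibliography}{99}

\bibitem{aravindks11}
N.~R. Aravind, T.~Karthick, and C.~R. Subramanian.
Bounding $\chi$ in terms of $\omega$ and $\Delta$ for some classes of graphs.
{\em Discrete Math.}, 311:911--920, 2011.

\bibitem{christens79}
C.~A. Christen and S.~M. Selkow.
Some perfect coloring properties of graphs.
{\em J. Combin. Theory Ser. B}, 27:49--59, 1979.

\bibitem{dhurandhar19}
M.~Dhurandhar.
On validity of Reed conjecture for classes of graphs with two forbidden subgraphs.
arXiv:1909.02247, 2019.

\bibitem{edmonds65}
J.~Edmonds.
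Paths, trees, and flowers.
{\em Canad. J. Math.}, 17:449--467, 1965.

\bibitem{karthickm18}
T.~Karthick and F.~Maffray.
Coloring (gem, co-gem)-free graphs.
{\em J. Graph Theory}, 89:288--303, 2018.

\bibitem{kingthesis}
A.~D. King.
{\em Claw-free graphs and two conjectures on $\omega$, $\Delta$, and $\chi$}.
PhD thesis, McGill University, 2009.

\bibitem{kingr15}
A.~D. King and B.~A. Reed.
Claw-free graphs, skeletal graphs, and a stronger conjecture on $\omega$, $\Delta$, and $\chi$.
{\em J. Graph Theory}, 78:157--194, 2015.

\bibitem{lovaszp86}
L.~Lov\'asz and M.~D. Plummer.
{\em Matching Theory}.
North-Holland, 1986.

\bibitem{molloyrbook}
M.~Molloy and B.~Reed.
{\em Graph Colouring and the Probabilistic Method}.
Springer, 2002.

\bibitem{murffa26}
T.~Murff and X.~D. Arsiwalla.
Palette orders, a local Reed-type inequality, and the Berge--F\"uredi bound.
arXiv:2612.39835.

\bibitem{poljak74}
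S.~Poljak.
A note on stable sets and colorings of graphs.
{\em Comment. Math. Univ. Carolinae}, 15:307--309, 1974.

\bibitem{rabern07}
L.~Rabern.
Coloring and the lonely graph.
arXiv:0707.1069, 2007.

\bibitem{rabern08}
L.~Rabern.
A note on Reed's conjecture.
{\em SIAM J. Discrete Math.}, 22:820--827, 2008.

\bibitem{reed98}
B.~Reed.
$\omega$, $\Delta$, and $\chi$.
{\em J. Graph Theory}, 27:177--212, 1998.

\end{thebibliography}

\end{document}
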